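\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Two Disjoint 5-Holes in 18 Points, Without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{5-hole} of a planar point set is a convex pentagon spanned by five of its points with no point of the set inside. Scheucher proved with a SAT solver that any 17 points in general position span two disjoint 5-holes, which is optimal. We prove by hand that 18 points suffice. This is one point short of his theorem, so it is \emph{not} a new proof of that theorem at full strength. It improves on 19, the best bound obtained without a computer that we know of, due to Bhattacharya and Das (2013). The first step of our argument also yields a short proof of their bound.
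\end{abstract}

\section{Introduction}

All point sets in this paper are finite, planar, and have no three collinear points. A \emph{$k$-hole} of a set $S$ consists of $k$ points of $S$ in convex position whose convex hull contains no further point of~$S$. Harborth~\cite{Har} proved that ten points always contain a 5-hole. Large sets also contain 6-holes~\cite{Ger,Nic}, whereas 7-holes can be avoided in sets of every size~\cite{Hor}.

Two holes are \emph{disjoint} if their convex hulls do not meet. Hosono and Urabe~\cite{HU01,HU08} studied the least number $h(k_1,k_2)$ of points that forces a $k_1$-hole and a $k_2$-hole disjoint from it. The last value with $k_1,k_2\le5$ to be determined was $h(5,5)=17$. Scheucher's proof of the upper bound~\cite{Sch} rests on an unsatisfiability certificate of several gigabytes.

Our aim was to replace this computation by an argument that a reader can check. We succeed only for 18 points. The case of exactly 17 points still depends on the computation.

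Sections~\ref{sec:two} and~\ref{sec:many} state the results. Section~\ref{sec:nine} describes the sets of nine points without 5-holes, and Section~\ref{sec:proof} contains the proof. In Section~\ref{sec:final} we extract the short proof for 19 points and explain what fails for~17.

\section{Two Disjoint Holes}\label{sec:two}

Harborth's theorem immediately gives $h(5,5)\le20$. Hosono and Urabe~\cite{HU08} found 16 points without two disjoint 5-holes. Bhattacharya and Das~\cite{BD} proved $h(5,5)\le19$ by a long case analysis on the number of extreme points. We prove the following.

\begin{theorem}\label{thm:main}
Any 18 points in general position span two disjoint 5-holes.
\end{theorem}

Call a set \emph{free} if it has no 5-hole. We use two published results, both proved by hand.
\begin{itemize}
\item[(H)] No set of ten points is free~\cite{Har}.
\item[(BD)] The convex layers of a free set of nine points have sizes $(3,5,1)$ or $(3,3,3)$, listed from the outside~\cite[Theorem~1 of the arXiv version]{BD}.
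\end{itemize}
A free set of nine points thus consists of the three \emph{vertices} of a triangle and six inner points, which we call its \emph{core}.

The proof is a count. We choose three extreme points of a counterexample and attach six points to each side of their triangle. These are either points close to that side or a core close to the opposite corner. We then show that the remaining 15 points leave no room for these three sets.

Several tools are borrowed. Splitting a set by angular order around an extreme point is used throughout~\cite{BD}. The regions in which a point completes a 4-hole to a pentagon are the sectors of~\cite{ABH}. Counting outer points in angular regions, as in Lemma~\ref{lem:types}, follows Bonnice~\cite{Bon} and~\cite{BD}. A projective normalisation at an extreme point, and the use of (H) to exclude holes from small halfplanes, both appear in~\cite{Sch}.

\section{Many Disjoint Holes}\label{sec:many}

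Let $F_5(n)$ be the number of pairwise disjoint 5-holes guaranteed among $n$ points. Cut a set by parallel lines into blocks of 18 points, and apply (H) to the remainder if it has at least ten points. This gives the following.

\begin{corollary}
$F_5(n)\ge\lfloor (n-1)/9\rfloor$.
\end{corollary}

The constant $1/9$ lies between the $5/47$ proved by hand in~\cite{BD} and the computer-assisted $2/17$ of~\cite{Sch}.

\section{Nine Points without 5-Holes}\label{sec:nine}

We write $P+x$ and $P-x$ for adding and deleting a point. A \emph{$k$-set} of $S$ is a set of $k$ points that a line separates from the rest of~$S$. Its holes are holes of~$S$.

\subsection{Extending 4-Holes}

A point is \emph{beyond} an edge of a convex polygon if the line of that edge separates it from the interior of the polygon. The edges that an outside point is beyond are consecutive. A point $z$ \emph{extends} a 4-hole if it is beyond exactly one edge, that is, if the five points are in convex position.
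\begin{itemize}
\item[(E)] No point of a free set extends one of its 4-holes.
\end{itemize}
Indeed, consider the triangle spanned by $z$ and that edge. Among the points in it other than the ends of the edge, one nearest to the line of the edge completes a 5-hole. We also use the following test for convex position.
\begin{itemize}
\item[(P)] Let $x,y,z$ lie on one side of the line $st$. Suppose that $x$ is beyond the edge $sz$ and $y$ is beyond the edge $tz$ of the triangle $stz$, and that $z$ is extreme among the five points. Then $s,x,z,y,t$ form a convex pentagon.
\end{itemize}

\subsection{Wheels}

A \emph{wheel} in a free set consists of a convex pentagon $r_1\dots r_5$, its \emph{rim}, with exactly one point $o$ inside, its \emph{centre}. Indices are taken modulo~5. The centre lies in no triangle $r_{j-1}r_jr_{j+1}$, since otherwise replacing $r_j$ by $o$ gives a 5-hole. Hence each $or_{j-1}r_jr_{j+1}$ is a 4-hole, and each line $or_j$ has two rim points on either side.

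Another point $z$ of the free set lies \emph{over} $r_jr_{j+1}$ if it lies in the angle $r_jor_{j+1}$. (All angles are convex.) By (E), it is then beyond all three edges $r_{j-1}r_j$, $r_jr_{j+1}$, $r_{j+1}r_{j+2}$. Thus $r_j$ is inside the triangle $zor_{j-1}$, and $r_{j+1}$ is inside $zor_{j+2}$. We say that $z$ \emph{hides} $r_j$ and~$r_{j+1}$.

\begin{lemma}\label{lem:types}
Every free set of nine points has one of the following types.
\begin{enumerate}[(A)]
\item The core is a wheel. The vertices lie over three distinct edges that are not all consecutive.
\item The layers, from the outside, can be labelled $u_1u_2u_3$, $m_1m_2m_3$, $i_1i_2i_3$ so that the following holds whenever $\{j,k,l\}=\{1,2,3\}$. In the inner triangle, $m_k$ is beyond $i_ji_l$ only, and $u_k$ is beyond both edges at~$i_k$. The pentagon $u_km_ji_li_jm_l$ is the rim of a wheel $W_k$ with centre~$i_k$. In this wheel, $m_k$ lies over $i_ji_l$ and $u_l$ lies over $m_ji_l$.
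\end{enumerate}
\end{lemma}

\begin{proof}
Let $st$ be an edge of the second layer and $i$ a point of the third. The angle $sit$ contains at most one vertex, because two would form with $s,t$ a 4-hole that $i$ extends. For layers $(3,5,1)$ this gives (A), since vertices over three consecutive edges would all be beyond the middle one.

Now let the layers be $(3,3,3)$. Suppose that two middle points $m,m'$ are beyond $i_1i_2$, labelled so that $i_1i_2m'm$ is a 4-hole. The third middle point $m''$ is on the other side of the line $i_1i_2$. A vertex on that side is beyond $i_1m''$ or $i_2m''$ in the triangle $i_1i_2m''$. By (E), a vertex on the side of $m$ is beyond $i_1m$ or $i_2m'$ in the 4-hole. So the two angles $mi_1m''$ and $m'i_2m''$ contain all three vertices, which is impossible. Hence exactly one middle point is beyond each inner edge, and this defines $m_1,m_2,m_3$.

Let $A_k$ be the angle $m_ji_km_l$. It contains every point beyond both inner edges at~$i_k$. A vertex that is beyond $i_ji_l$ only must, by (E), be beyond both edges at $m_k$ of the 4-hole $i_ki_jm_ki_l$, so it lies in both $A_j$ and~$A_l$. As each of the three angles holds at most one vertex, each vertex lies in exactly one of them, and the vertex $u_k\in A_k$ is beyond both inner edges at~$i_k$.

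Since $u_k\notin A_l$, the order around $i_l$ is $i_j,i_k,u_k,m_j$. Now (P), applied to the triangle $i_ji_lu_k$, gives the wheel~$W_k$. The same orders give the positions of the points outside~$W_k$.
\end{proof}

\subsection{The View from a Vertex}\label{ssec:view}

Let $a$ be an extreme point. Send a line that touches the convex hull only at $a$ to infinity, so that $a$ lies infinitely far \emph{above} all other points. Holes and $k$-sets are unaffected, and the order around $a$ becomes the order from left to right, written~$<$. We call this the \emph{view from~$a$}. A 4-hole $ax_1x_2x_3$ with $x_1<x_2<x_3$ is extended by every point right of $x_3$ and above the line $x_2x_3$. A free set of nine points with vertex $a$ has a \emph{left vertex} and a \emph{right vertex}, which span its \emph{lower side}.

We label a wheel not containing $a$ so that $a$ lies over $r_1r_2$ and
\[ r_5<r_1<o<r_2<r_3 . \]
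In type A, the left and right vertices then lie over one of the pairs
\begin{equation}\label{eq:pairs}
(r_5r_1,\ r_3r_4),\qquad (r_4r_5,\ r_3r_4),\qquad (r_4r_5,\ r_2r_3).
\end{equation}
In type B we take $u_3=a$ and $u_1<m_2<i_1<i_3<i_2<m_1<u_2$. The rim $(r_1,\dots,r_5)$ is then $(m_2,i_3,i_2,m_3,u_1)$ for $W_1$ and $(i_3,m_1,u_2,m_3,i_1)$ for~$W_2$. We assume nothing about the places of $r_4$ and $m_3$ in the order~$<$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Suppose that $S$ has 18 points and no two disjoint 5-holes. By (H), every 8-set is free. Moreover, if a 9-set is not free, then its complement is.

\subsection{Tame and Wild Sides}

Choose extreme points $a,b,c$ so that each side of the triangle $abc$ has at most eight points beyond it. For instance, take a line through an extreme point $a$ with eight points on either side, and let $bc$ be a hull edge through which it leaves the hull. Let $s_{ac}$ be the number of points beyond $ac$, and likewise for the other sides.

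Order $S-c$ by angle around $c$, in the direction in which $a$ precedes~$b$. Let $\rho_{ca}(x)\in\{1,\dots,17\}$ be the \emph{rank} of $x$ in this order, and define the other five ranks in the same way. Then $\rho_{ca}+\rho_{cb}=18$ and $\rho_{ca}(a)=s_{ac}+1\le9$. Put
\[ X_{ca}=\{x\ne a:\ \rho_{ca}(x)\le\max(7,s_{ac})\}. \]
This set has $\max(6,s_{ac})$ points, avoids $a,b,c$, and is disjoint from~$X_{cb}$. Call the side $ac$ \emph{tame} if $X_{ca}=X_{ac}$, and \emph{wild} otherwise. If $s_{ac}\ge6$, both sets consist of the points beyond $ac$, so the side is tame.

Until Section~\ref{ssec:count} we assume that $bc$ is wild, and we use the view from $a$ with $b<c$. Let $p_1,\dots,p_{17}$ be the order $\rho_{ca}$. The words ``rank'', ``precede'' and ``follow'' refer to this order unless we say otherwise. It starts with the points right of $c$, continues with $a$, and ends with the points left of~$c$. Among the latter, $z$ precedes $x$ if and only if $z$ is above the line~$cx$. We note one consequence.
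\begin{itemize}
\item[(F)] Let $N$ be a $k$-set containing $a$ but not $c$, and let $x\in N$. If $z<x<c$ and $z$ precedes $x$, then $z\in N$.
\end{itemize}
Indeed, $x$ is below the segment $zc$, and $N$ consists of the points above a line.

\begin{lemma}\label{lem:chain}
There is a nonempty sequence of free 9-sets, each containing $a$ and avoiding $b$ and $c$, with the following properties.
\begin{enumerate}[(i)]
\item Each member arises from its predecessor by deleting a vertex and adding a point further to the right, which becomes a vertex.
\item The last member is contained in $\{\rho_{ca}\le10\}$, and it equals $\{\rho_{ca}\le9\}$ if that set is free. The same holds for the first member and~$\rho_{ba}$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a small perturbation, no two lines spanned by $S-a$ are parallel. Start with a line through $b$ that has exactly $X_{bc}+c$ below it. Decrease its slope by turning it about $b$ until it meets $c$, and then about $c$ until exactly $X_{cb}+b$ is below it. At all times, at most eight points are on or below the line, and $b,c$ are among them. So the 8-set of the lowest points with respect to the current slope always contains $b$ and~$c$.

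This 8-set changes by exchanging one point at a time, and it changes at least once because $bc$ is wild. At an exchange, the union of the old and the new 8-set is a 9-set in which $b$, $c$ and the two exchanged points are extreme. By (BD) it is not free, so its complement is.

List these complements in order, omitting immediate repetitions. Two consecutive ones avoid a common 8-set, so they differ in one point. They lie above lines of decreasing slope, which gives~(i). The last one avoids $X_{cb}+b+c$, so it lies in $\{p_1,\dots,p_{10}\}$. If $\{p_1,\dots,p_9\}$ is free and different from it, append this set. By (F), the point that replaces $p_{10}$ is right of $p_{10}$, so (i) persists. Treat the beginning symmetrically.
\end{proof}

We call this sequence the \emph{chain at~$a$}. Its first and last members are its \emph{$b$-end} and \emph{$c$-end}. Reflecting the view and reversing the chain exchanges $b$ and $c$, so every statement below has a mirror image.

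\subsection{How the Core Changes}

\begin{lemma}\label{lem:cores}
Either the core is constant along the chain, or the successive cores are
\[ (W_1,B),\qquad (B,W_2),\qquad\text{or}\qquad (W_1,B,W_2). \]
Here $B$ is a core of type B, the wheel $W_1$ is taken in the first member with core $B$, and $W_2$ is taken in the last.

The members with a given core of type A do not include both one with a vertex over $r_5r_1$ and one with a vertex over~$r_2r_3$. In every member with core $W_2$, the right vertex lies over~$r_3r_4$.
\end{lemma}

\begin{proof}
The leftmost and rightmost points of a member are vertices. So a step can change the core only if it deletes the left vertex and adds a point $z$ right of the old right vertex~$y$. Consider such a step.

Suppose that the old member has type A. The new left vertex is a rim point, so $a,y,z$ do not hide the whole rim. Hence $z$ is not over $r_4r_5$. It is not over $r_5r_1$ either, since $z>o$.

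If $y$ is over $r_3r_4$, the 4-hole $ar_2r_3y$ forces $z$ below the line $r_3y$, and thus below~$or_3$. Then $z$ is over $r_3r_4$ and extends $or_3yr_4$, contrary to~(E). So $y$ is over $r_2r_3$. Now the 4-hole $ar_1r_2y$ forces $z$ below $r_2y$, and thus below~$or_2$. As $z$ does not extend $or_2yr_3$, it lies over~$r_3r_4$. The new left vertex is therefore $r_5$, and $o,r_2,r_3$ are not extreme in the new core. So the new member has type B, with $(i_1,i_3,i_2)=(o,r_2,r_3)$ and $m_1=y$. Its wheel $W_1$ is the old core.

Suppose instead that the old member has type B. The new member is $W_2+a+m_2+z$, and we use the labels of~$W_2$. The 4-hole $am_2r_1r_2$ forces $z$ below the line $r_1r_2$, so $z$ is over $r_3r_4$ or~$r_4r_5$. Thus $a,m_2,z$ hide $r_1,r_2,r_4,r_5$. The new left vertex is $m_2$, which lies over $r_5r_1$, and the new core is~$W_2$.

Finally, suppose that a stretch of the chain with a constant core of type A has a vertex $x$ over $r_5r_1$ at one time and a vertex $y$ over $r_2r_3$ at another. By~\eqref{eq:pairs}, some member in between contains neither. It does contain $r_1$, which lies below the segment $xy$ because $x$ and $y$ are beyond~$r_1r_2$. This is impossible for the set of points above a line.

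A core of type A is entered only with a vertex over $r_5r_1$ and left only with a vertex over $r_2r_3$. So it cannot be both entered and left, and the lemma follows.
\end{proof}

\subsection{The Ends of a Chain}

Let $N$ be the $c$-end. Its point of largest rank is a vertex, so its core has ranks at most~9. Call the $c$-end \emph{critical} if $p_9$ lies in its core. In that case $p_{10}$ is a vertex of $N$, and $p_9$ is extreme in $N-p_{10}$. In particular, points of the third layer of $N$ always have rank at most~8.

\begin{lemma}\label{lem:critical}
Let $N$ be critical, and let $q$ be the point of $\{p_1,\dots,p_8\}$ not in~$N$.
\begin{enumerate}[(i)]
\item Both $q$ and $c$ lie right of $p_9$ and of~$p_{10}$.
\item The set $\{p_1,\dots,p_9\}$ is not free, and $X_{cb}$ lies in the triangle~$bcp_{10}$.
\item If the core is not constant, or if the $b$-end is critical too, then $p_{10}$ is the left vertex of~$N$.
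\end{enumerate}
\end{lemma}

\begin{proof}
The points $p_9,p_{10}$ follow $a$, so they are left of $c$, and (F) gives~(i). By Lemma~\ref{lem:chain}(ii), $\{p_1,\dots,p_9\}$ is not free. Its complement is therefore free, with vertices $b,c,p_{10}$. This gives~(ii).

Suppose that $p_{10}$ is the right vertex. We claim that $N=\{\rho_{ba}\le9\}$. If $p_{10}<b$, the eight points of $N-a$ are beyond $ab$, and the claim is clear. Otherwise, left of $p_{10}$ the line $cp_{10}$ runs above the line~$bp_{10}$. So in the order $\rho_{ba}$ all of $N-p_{10}$ precedes $p_{10}$, while $X_{cb}+c$ follows it by~(ii). If $q$ preceded $p_{10}$ in that order, then $bc$ would be tame. This proves the claim. Hence $N$ is also the $b$-end, the core is constant, and the $b$-end is not critical.
\end{proof}

\begin{lemma}\label{lem:nonfree}
Let $N$ be critical and of type A, with left vertex $p_{10}$ and with its right vertex $y$ over~$r_3r_4$. Then $p_9=r_5$. If moreover the chain has a member of type B, or $c$ is the rightmost point of $S$, then $M=\{c,p_1,\dots,p_8\}$ is not free.
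\end{lemma}

\begin{proof}
The points $a$ and $y$ hide $r_1,\dots,r_4$. So $p_9=r_5$ and
\[ M=\{a,y,o,r_1,r_2,r_3,r_4,q,c\}. \]
Suppose that $M$ is free.

\emph{Step 1: $q$ and $c$ lie below the line $r_3y$ and in the angle~$r_1or_4$.}
Let $z\in\{q,c\}$. As $z>r_5$ and $z\notin N$, the point $z$ is below the lower side of $N$ or right of~$y$. Either way it is below the line $r_3y$, in the second case because of the 4-hole $ar_2r_3y$. It is also below the line~$or_3$. For $z>r_3$ this follows from what we just showed, and for $z<r_3$ the point $z$ is below the segment~$r_5r_3$. Since $z$ does not extend $or_3yr_4$, it is beyond the edge~$or_4$. So it lies in the angle at $o$ between $r_4$ and the ray opposite to~$r_3$. That ray crosses $r_5r_1$, which proves the claim.

The five points $o,r_1,r_4,q,c$ are the only points of $M$ in the closed angle $r_1or_4$, so they are not in convex position. As $c$ is extreme and the triangle $r_1or_4$ is empty, $q$ lies in the triangle~$r_1r_4c$.

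\emph{Step 2: $q$ is not beyond the rim edge~$r_3r_4$.}
Otherwise $c$ is beyond it too, and $r_4$ lies inside the triangle~$or_3c$. The line $cr_4$ then separates $r_3$ from the convex quadrilateral $or_1cr_4$, which contains~$q$. So $q$ is beyond the edge $r_4c$ of the triangle~$r_3r_4c$. Since $c$ and $r_4$ are on the same side of $r_3y$, the point $y$ is beyond the edge~$r_3c$. By (P), the points $r_3,y,c,q,r_4$ form a convex pentagon. It is empty, because $o,r_1,r_2$ are not beyond $r_3r_4$ and $a$ is extreme. This is a contradiction.

\emph{Step 3: the chain has no member of type B.}
Otherwise the core of $N$ is $W_2$, and $W_2+a+m_2+u_1$ is a member with lower side~$u_1r_3$. It does not contain $q$, since $q>r_5>m_2>u_1$. Here $r_4<r_3$, so being beyond $r_3r_4$ means being below that line. If $q<r_3$, then $q$ is below the side~$u_1r_3$. If $q>r_3$, then $q$ is below the line $r_3y$, where $y$ is beyond $r_3r_4$. In both cases $q$ is beyond $r_3r_4$, contrary to Step~2.

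\emph{Step 4: $c$ is not rightmost.}
Otherwise Step~1 gives $r_4>o$, and hence $q>r_1$. In the 4-hole $or_2r_3r_4$, the point $q$ is beyond $or_4$ but not beyond $r_3r_4$. By (E), it is above the line~$or_2$. It is also below the line $r_1o$, and therefore left of~$o$. So $q$ extends the 4-hole $ar_1or_2$, contrary to~(E).
\end{proof}

Suppose that the chain has a core $B$ of type B. Let $\Sigma_c$ be the set of points of $S$ right of $m_1$ and above the line~$i_2m_1$. Each of them extends the 4-hole~$ai_3i_2m_1$. Symmetrically, let $\Sigma_b$ be the set of points left of $m_2$ and above the line~$i_1m_2$.

The points $i_3,i_2,m_1$ lie in the last core, which is $B$ or~$W_2$. Neither $i_3$ nor $i_2$ becomes extreme when the left or right vertex of $N$ is deleted, and $m_1$ does not when the left vertex is deleted. This gives the following.
\begin{itemize}
\item[(R)] The ranks of $i_2$ and $i_3$ are at most~8. So is the rank of $m_1$, unless $N$ is critical with right vertex~$p_{10}$.
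\end{itemize}

\begin{lemma}\label{lem:sector}
Suppose that the chain has a core $B$ of type B.
\begin{enumerate}[(i)]
\item If $c\notin\Sigma_c$, $s_{ac}\le7$ and $\rho_{ca}(m_1)\le8$, then $\Sigma_c$ is empty.
\item If $c\in\Sigma_c$, then exactly one point of $N$ follows $m_1$, the last core is $B$, and all points of $W_1$ have rank at most~8.
\item If the last core is $W_2$ and $b\notin\Sigma_b$, then $N$ is not critical.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A point $z\in\Sigma_c$ is right of $c$ or above the segment $m_1c$, so it precedes $a$ or~$m_1$. Then the free set $\{p_1,\dots,p_8\}$ contains $a,i_3,i_2,m_1,z$, contrary to~(E).

(ii) Now $a,i_3,i_2$ precede~$m_1$. As $\{c,p_1,\dots,p_7\}$ is free, $m_1$ has rank 8 or~9. Any point $z>m_1$ that precedes $m_1$ is above the line $m_1c$; for $z>c$ this holds because $c$ is extreme. Such a point lies in $\Sigma_c$, and hence not in~$N$.

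If $m_1=p_8$, there is no such point, because $\{p_1,\dots,p_8\}$ is free. Then $p_1,\dots,p_7\in N$ by~(F). If $m_1=p_9$, then $N$ is critical. In both cases exactly one point of $N$ follows $m_1$, so the right vertex is the only point of $N$ right of~$m_1$. This rules out the core~$W_2$. It also shows that $B-m_1$ and the left vertex of $N$ precede~$m_1$. By (F), this vertex belongs to every member with core $B$, so together with $B-m_1$ it forms~$W_1$.

(iii) Suppose that $N$ is critical. By Lemmas~\ref{lem:cores}, \ref{lem:critical} and~\ref{lem:nonfree}, its left vertex is $p_{10}$, we have $p_9=i_1$, and $\{c,p_1,\dots,p_8\}$ is not free. So $U=\{p_9,\dots,p_{17}\}$ is free, and $b$ and $i_1$ are two of its vertices. Also $m_2\in U$, because $\{p_1,\dots,p_9\}$ consists of $W_2$, $a$ and two points right of~$i_1$.

By Lemma~\ref{lem:critical}(i) and~(ii), the leftmost point of $S$ is $b$ or~$p_{10}$. No step of the chain can add the leftmost point. If that point were $p_{10}$, it would be the left vertex of every member, and the core would be constant. So $b$ is leftmost.

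Since $b\notin\Sigma_b$, the point $m_2$ is above the line~$bi_1$. This line supports $U$, so all seven points of $U-b-i_1$ are above it. Counting $a$ as well, we get $\rho_{ba}(i_1)\ge9$. But $i_1$ lies in the third layer of the $b$-end, a contradiction.
\end{proof}

\subsection{Choosing and Comparing Cores}

We select one core $K(a)$ of the chain at~$a$. If the core is constant, there is no choice. Otherwise put
\[
K(a)=\begin{cases}
W_1&\text{if } c\in\Sigma_c,\\
W_2&\text{if } b\in\Sigma_b,\\
B&\text{otherwise.}
\end{cases}
\]
By Lemma~\ref{lem:sector}(ii) and its mirror image, the sequence of cores is $(W_1,B)$ in the first case and $(B,W_2)$ in the second. So the definition is unambiguous.

\begin{lemma}\label{lem:K}
At most one point $x\in K(a)$ has $\rho_{ca}(x)\ge9$. For such a point, one of the following holds.
\begin{enumerate}[(i)]
\item $K(a)$ is the core of the $c$-end, this end is critical, and $x=p_9$.
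\item $K(a)=B$, $x=m_2$, $b\notin\Sigma_b$, and the core of the $c$-end is $W_2\supset K(a)-x$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $K(a)$ is the last core, we have~(i). If $K(a)=W_1$, there is no such point, by Lemma~\ref{lem:sector}(ii). In the remaining case, Lemma~\ref{lem:sector}(iii) gives~(ii).
\end{proof}

In case (ii) we say that $x$ is \emph{dropped} at the $c$-end. For the next two lemmas, assume that $ab$ is wild too, so that there is a chain at $c$, and that $s_{ac}\le7$. The view and all labels still refer to~$a$.

\begin{lemma}\label{lem:drag}
Suppose that the chain at $a$ has a core of type B and that $\Sigma_c$ is empty. If $m_1$ lies in the core of a member $N'$ of the chain at $c$, then so does~$i_2$.
\end{lemma}

\begin{proof}
Some side $zz'$ of the triangle of $N'$, with $z<m_1<z'$, passes above~$m_1$. As $\Sigma_c$ is empty, $z'$ is below the line $i_2m_1$, so $z$ is above it. The triangle $ai_2m_1$ is empty, so $z<i_2$, and $i_2$ lies below the segment~$zm_1$. The halfplane defining $N'$ contains this segment but not~$a$. Hence $i_2\in N'$.

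If $i_2$ is the third vertex of $N'$, then $c\in\{z,z'\}$. If $c=z$, then eight points lie right of $c$, contrary to $s_{ac}\le7$. If $c=z'$, then $a$, $z$ and the six core points of $N'$ precede $i_2$, contrary to~(R).
\end{proof}

\begin{lemma}\label{lem:overlap}
If $x\in K(a)\cap K(c)$, then $\rho_{ba}(x)=9$, the $b$-ends of both chains are critical, and their cores are $K(a)$ and~$K(c)$. In particular, $|K(a)\cap K(c)|\le1$.
\end{lemma}

\begin{proof}
We have $\rho_{ba}(x)+\rho_{bc}(x)=18$. By Lemma~\ref{lem:K}, it suffices to show that $x$ is dropped at neither $b$-end. By symmetry, suppose that it is dropped in the chain at~$a$. Then $x=m_1$, $c\notin\Sigma_c$, and the core is not constant. Lemma~\ref{lem:critical}(iii) and (R) give $\rho_{ca}(m_1)\le8$, so $\Sigma_c$ is empty by Lemma~\ref{lem:sector}(i). By Lemma~\ref{lem:drag}, $i_2\in K(c)$.

Since $i_2\in K(a)-x$, we have $\rho_{ba}(i_2)\le8$, that is, $\rho_{bc}(i_2)\ge10$. So $i_2$ is dropped at the $b$-end of the chain at~$c$. The core of that end contains $K(c)-i_2$, and hence $m_1$, but not~$i_2$. This contradicts Lemma~\ref{lem:drag}.
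\end{proof}

\subsection{Counting}\label{ssec:count}

If $bc$ is wild, Lemma~\ref{lem:K} shows that at least four points of $K(a)$ have $\rho_{ca}\le7$, and likewise for~$\rho_{ba}$. Thus
\begin{equation}\label{eq:four}
|K(a)\cap X_{ca}|\ge4\qquad\text{and}\qquad|K(a)\cap X_{ba}|\ge4 .
\end{equation}
Note also that no core contains an extreme point of~$S$.

\paragraph{No wild side.}
The sets $X_{ab},X_{bc},X_{ca}$ are pairwise disjoint and have at least six points each. They do not fit into the 15 points other than $a,b,c$.

\paragraph{One wild side, say $bc$.}
The sets $X_{ca}=X_{ac}$ and $X_{ba}=X_{ab}$ are disjoint. So \eqref{eq:four} contradicts $|K(a)|=6$.

\paragraph{Two wild sides, say $ab$ and $bc$.}
Put $X=X_{ca}=X_{ac}$. If $s_{ac}>0$, then $X$ contains an extreme point of~$S$. So for $s_{ac}\le7$ it has at most six non-extreme points, while \eqref{eq:four} and Lemma~\ref{lem:overlap} require $4+4-1=7$.

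For $s_{ac}=8$ it has at most seven. By Lemma~\ref{lem:K}, four points of $K(a)$ have $\rho_{ca},\rho_{ba}\le8$, and four points of $K(c)$ have $\rho_{ac},\rho_{bc}\le8$. These are eight distinct points of $X$, again too many.

\paragraph{Three wild sides.}
By Lemma~\ref{lem:overlap}, the sets $K(a),K(b),K(c)$ cover at least 15 points. So $a,b,c$ are the only extreme points, and the three pairwise intersections are three distinct points. Write $K(a)\cap K(c)=\{b'\}$ and $K(a)\cap K(b)=\{c'\}$. By the same lemma, all six ends are critical, $c'=p_9$, and the chain at $a$ has the constant core~$K(a)$.

By Lemma~\ref{lem:critical}(iii), $p_{10}$ is the left vertex of the $c$-end $N$ of this chain. Lemma~\ref{lem:critical}(ii) for the chain at $b$ says that $\{p_9,\dots,p_{17}\}$ is not free. Hence $\{c,p_1,\dots,p_8\}$ is free. The mirror statements hold at the $b$-end.

Suppose that $K(a)$ has type A. By Lemma~\ref{lem:cores} and symmetry, we may assume that no member has a vertex over~$r_2r_3$. As $c$ is rightmost, Lemma~\ref{lem:nonfree} says that $\{c,p_1,\dots,p_8\}$ is not free, a contradiction.

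So $K(a)$ has type B. The point $c'$ is extreme in $N-u_1$, so $c'\in\{m_2,m_3\}$. Likewise $b'\in\{m_1,m_3\}$. As $b'\ne c'$, we may assume by symmetry that $b'=m_1$. The two points $p_9,p_{10}$ of $N$ follow~$m_1$. So $c\notin\Sigma_c$ by Lemma~\ref{lem:sector}(ii), and $\Sigma_c$ is empty by Lemma~\ref{lem:sector}(i). Now Lemma~\ref{lem:drag} puts a second point, $i_2$, into $K(a)\cap K(c)$. This contradiction proves Theorem~\ref{thm:main}. \qed

\section{Final Remarks}\label{sec:final}

\paragraph{Nineteen Points:}
The bound of~\cite{BD} needs only (H), (BD) and the rotating line of Lemma~\ref{lem:chain}. In a counterexample with 19 points, every 9-set is free by~(H). Take a line through an extreme point $a$ with nine points on either side, and let $bc$ be the hull edge that it crosses. Again at most eight points are beyond each side of $abc$, and we define tame sides as before. Rotating the line at a wild side would produce a 9-set with four extreme points, contrary to~(BD). So all sides are tame. This gives three disjoint sets of at least six points among 16 points, which is absurd.

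\paragraph{Seventeen Points:}
In a counterexample with 17 points, (H) shows only that the 7-sets are free. The rotation then produces 8-sets with four extreme points, and such a set can be free. An example consists of two flat convex chains of four points that bulge towards each other. In that situation nothing forces the complement to be free, so Lemma~\ref{lem:chain} has no direct analogue. We have not overcome this obstacle, and we know no proof of $h(5,5)\le17$ that avoids a computer.

\end{document}
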